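\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\IR}{\mathbb R}
\newcommand{\br}{\mathbf r}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Non-expansive surjections between unit spheres]{Non-expansive surjections between the spheres of\\ planar or nearly Euclidean Banach spaces are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a non-expansive map of the unit sphere of a Banach space onto the unit sphere of another one is the restriction of a linear isometry whenever one of the two spaces is $2$-dimensional. The same holds in every finite dimension if both norms are sufficiently $C^{1,1}$-close to the Euclidean norm. So, for these spaces, one of the two inequalities assumed in Tingley's problem implies the other.
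\end{abstract}
\maketitle

\section{Introduction}

All Banach spaces in this paper are real. We write $B_X$ for the closed unit ball of a Banach space $X$ and $S_X$ for its unit sphere. Mazur and Ulam \cite{MU} proved that surjective isometries of Banach spaces are affine, and in 1987 Tingley \cite{Tingley} asked whether the same rigidity is already present in the unit sphere. Banakh \cite{Ban} answered this question for planes. In 2026 Nakamura and Tanaka \cite{NT} showed that finite-dimensional spaces with isometric spheres are linearly isometric, and the preprint \cite{OAI} gave a complete affirmative answer.

An isometry satisfies two inequalities, and the proofs in \cite{NT} and \cite{OAI} use both, since they are applied to the isometry and to its inverse. It is natural to ask whether one inequality is enough. A map $f$ is called {\em non-expansive} if $\|f(x)-f(y)\|\le\|x-y\|$ for all $x,y$ in its domain.

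\begin{problem}\label{prob}
Let $X,Y$ be Banach spaces. Is every non-expansive surjection $f:S_X\to S_Y$ the restriction of a linear isometry of $X$ onto $Y$?
\end{problem}

Problem~\ref{prob} contains Tingley's problem. It also contains the question whether unit spheres are {\em plastic}, that is, whether their non-expansive self-bijections are isometries. This question has been studied for several classical spaces in \cite{LZ}, \cite{Z}. Non-expansive maps between spheres of Hilbert spaces were considered by Ding \cite{Ding}. Kurik \cite{Kurik} recently obtained the conclusion of Problem~\ref{prob} for maps that extend to non-expansive maps $B_X\to B_Y$. His proof differentiates the extension at the origin, so it does not apply to maps given on the sphere alone.

If $X=Y$ is finite-dimensional, then a non-expansive surjection of $S_X$ is an isometry by compactness. For different spaces this argument is not available, and one has to exclude that one sphere is a shrunken copy of the other. The issue is present already in the plane, where the length of the unit circle takes all values between $6$ and $8$.

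Our first main result solves Problem~\ref{prob} in dimension two. Nothing is assumed about smoothness, strict convexity, injectivity, or the dimension of the second space.

\begin{theorem}\label{t:plane}
Let $X,Y$ be Banach spaces, at least one of which is $2$-dimensional. Then every non-expansive surjection $f:S_X\to S_Y$ extends to a linear isometry of $X$ onto $Y$.
\end{theorem}

Applied to $2$-dimensional sections, this theorem gives a statement about spaces of any dimension.

\begin{corollary}\label{c:sections}
Let $X,Y$ be Banach spaces with $\dim X\ge2$. If a non-expansive map $f:S_X\to S_Y$ sends the sphere of each $2$-dimensional subspace of $X$ onto the sphere of a subspace of $Y$, then $f$ extends to a linear isometric embedding. In particular, the radial projection between the spheres of two norms on one vector space is non-expansive only if the norms are proportional.
\end{corollary}

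The second main result concerns all finite dimensions. Let $|\cdot|$ be the Euclidean norm of $\IR^n$.

\begin{definition}
A norm $\|\cdot\|$ on $\IR^n$ is {\em $\e$-round} if the function $x\mapsto\frac12\|x\|^2-\frac12|x|^2$ is differentiable and its gradient is $\e$-Lipschitz with respect to $|\cdot|$.
\end{definition}

\begin{theorem}\label{t:round}
For every $n\ge2$ there is $\e_n>0$ with the following property. If $X$ and $Y$ are the space $\IR^n$ endowed with two $\e_n$-round norms, then every non-expansive surjection $f:S_X\to S_Y$ extends to a linear isometry of $X$ onto $Y$.
\end{theorem}

We do not solve Problem~\ref{prob} for arbitrary norms in dimensions three and higher. For strictly convex finite-dimensional spaces we reduce it to a condition that does not mention distances. A {\em chord} of a sphere is a segment $[x,y]$ joining two distinct points of it, and the {\em image} of this chord is the segment $[f(x),f(y)]$.

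\begin{theorem}\label{t:cross}
Let $X$ be a strictly convex Banach space with $2\le\dim X<\infty$, and let $f$ be a non-expansive map of $S_X$ onto the sphere of a Banach space $Y$. Then $f$ extends to a linear isometry if and only if any two distinct chords of $S_X$ that meet inside the open unit ball have non-parallel images.
\end{theorem}

One consequence is that a counterexample cannot be a small smooth perturbation of a linear map. The size of the excluded neighborhood does not depend on the dimension.

\begin{corollary}\label{c:gap}
Let $X$ be a finite-dimensional Banach space, and let $c>0$ be such that $\phi(x-y)\ge c\|x-y\|^2$ for all $x,y\in S_X$ and all $\phi\in S_{X^*}$ with $\phi(x)=1$. Let $f:S_X\to S_Y$ be a non-expansive surjection. Assume that $f(x)=T(x+G(x))$ on $S_X$, where $T:X\to Y$ is a linear isomorphism and $G:X\to X$ is a differentiable map with
$$\|DG(x)\|\le\delta\quad\mbox{and}\quad\|DG(x)-DG(y)\|\le\delta\|x-y\|\quad\mbox{for all }x,y\in B_X.$$
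If $\delta<\frac{2c}{1+2c}$, then $f$ extends to a linear isometry.
\end{corollary}

All three theorems come from one identity. For a direction $v$ we extend $f$ affinely along the chords parallel to $v$, which gives a map $F_v$ of $B_X$ onto $B_Y$. For an interior point $z$ we record the difference quotients of $f$ along the chords through $z$, which gives a map $W_z$ of $B_X$ into $B_Y$. It turns out that these two families of maps have the same Jacobians. Hence the signed volume swept by $W_z$ equals, on average, the whole volume of $B_Y$. If $W_z$ does not fold, this leaves no room for a chord to be shortened. Folding is the only thing that we are unable to control in general.

The closest earlier ideas are the following. Nakamura and Tanaka \cite{NT} also study spheres through integrals of Jacobians, which depend only on boundary values; they work with McShane extensions into $\ell_\infty^N$. Burago and Ivanov \cite{BI} proved that flat $2$-dimensional discs in normed spaces minimize Hausdorff area. All unit discs have the same Hausdorff area, so Theorem~\ref{t:plane} can be regarded as a statement about the case of equality in their theorem. We do not use these two results. The solutions of Tingley's problem are used only at the end of each proof, after $f$ has been shown to be an isometry.

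Section~\ref{s:prep} contains known facts, and Section~\ref{s:chords} contains the identity. Theorems~\ref{t:plane}, \ref{t:round} and \ref{t:cross} are proved in Sections~\ref{s:plane}, \ref{s:round} and \ref{s:cross}, respectively.

\section{Preliminaries}\label{s:prep}

\subsection{Isometries of spheres}

The following theorem is proved in \cite{Ban} for $2$-dimensional spaces and in \cite{OAI} in general. Theorem~\ref{t:plane} needs only the $2$-dimensional case.

\begin{theorem}\label{t:Tingley}
Every surjective isometry between the unit spheres of two non-zero Banach spaces extends to a linear isometry of these spaces.
\end{theorem}

\subsection{Strictly convex spaces}

Recall that $X$ is {\em strictly convex} if $S_X$ contains no non-degenerate segment. The next observation is standard.

\begin{lemma}\label{l:odd}
If $X$ is strictly convex, then every non-expansive surjection $f:S_X\to S_Y$ is bijective and odd. If in addition $\dim X<\infty$, then $f$ is a homeomorphism and $\dim Y=\dim X$.
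\end{lemma}

\begin{proof}
Let $x\in S_X$. Any point $x'$ with $f(x')=-f(x)$ satisfies $\|x-x'\|\ge2$, so $x'=-x$. Such a point exists by surjectivity. Thus $f^{-1}(-f(x))=\{-x\}$, which gives the first assertion. The second follows from the compactness of $S_X$.
\end{proof}

\subsection{Normed planes}

Lengths of curves in a Banach space are measured in its own norm. Non-expansive maps do not increase them. The following two classical facts can be found in \cite{MSW}.

\begin{lemma}[Go\l\c{a}b]\label{l:Golab}
The sphere of a $2$-dimensional Banach space has length at least $6$ and at most $8$.
\end{lemma}

\begin{lemma}[Monotonicity Lemma]\label{l:mon}
Let $\dim X=2$ and $y\in S_X$. The distance $\|x-y\|$ does not decrease as $x$ moves from $y$ to $-y$ along either half of $S_X$. Consequently, on a closed arc of $S_X$ that does not contain $y$, the distance to $y$ attains its minimum at an end of the arc.
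\end{lemma}

The sphere of a plane contains only countably many maximal non-degenerate segments. At all but countably many of its points the supporting functional is unique.

\subsection{Area and degree}

Let $\vol$ denote the Lebesgue measure on $\IR^n$. Let $\Omega\subset\IR^n$ be a bounded open set and $G:\Omega\to\IR^n$ a locally Lipschitz map. The area formula \cite{EG} says that
\begin{equation}\label{area}
\int_\Omega|\det DG|=\int_{\IR^n}\#G^{-1}(w)\,dw .
\end{equation}
Now let $X,Y$ be the space $\IR^n$ with two norms, and let $\Omega$ be the interior of $B_X$. Suppose that $G$ extends continuously to $B_X$ and maps $S_X$ to $S_Y$ with degree $d$. We need two facts from degree theory \cite{FG}. If $d\ne0$, then $G(\Omega)$ contains the interior of $B_Y$. If $\det DG$ is integrable, then
\begin{equation}\label{degree}
\int_\Omega\det DG=d\cdot\vol(B_Y).
\end{equation}

\section{Some Jacobians associated with chords}\label{s:chords}

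Throughout this section, $X$ and $Y$ are the space $\IR^n$, $n\ge2$, with two norms, and $f:S_X\to S_Y$ is a non-expansive map. Let $U$ be the interior of $B_X$. Let $\hat f:X\to Y$ be the positively homogeneous extension of $f$, which is a Lipschitz map.

For $z\in U$ and $v\in X\setminus\{0\}$ there are unique positive numbers $\alpha,\beta$ such that the points
$$x=z+\alpha v\quad\mbox{and}\quad y=z-\beta v$$
belong to $S_X$. By convexity, $\alpha$ and $\beta$ are locally Lipschitz functions of $(z,v)$. Put
$$W_z(v)=\frac{f(x)-f(y)}{\alpha+\beta}\quad\mbox{and}\quad F_v(z)=\frac{\beta f(x)+\alpha f(y)}{\alpha+\beta},$$
and let $W_z(0)=0$. The map $W_z:X\to Y$ is Lipschitz, depends continuously on $z$, and satisfies $W_z(tv)=tW_z(v)$ for all real $t$. Since $x-y=(\alpha+\beta)v$, we have
\begin{equation}\label{ratio}
\|W_z(v)\|=r(z,v)\|v\|,\quad\mbox{where}\quad r(z,v)=\frac{\|f(x)-f(y)\|}{\|x-y\|}\le1 .
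\end{equation}
In particular, $W_z(B_X)\subseteq B_Y$. Note also that
\begin{equation}\label{F}
F_v(z)=f(x)-\alpha W_z(v)=f(y)+\beta W_z(v).
\end{equation}

\begin{lemma}\label{l:ext}
If no segment of $S_X$ is parallel to $v$, then $F_v$ extends to a continuous map on $B_X$ that equals $f$ on $S_X$.
\end{lemma}

\begin{proof}
Let $z_k\in U$ converge to $z\in S_X$. Passing to a subsequence, assume that the ends $x_k,y_k$ of the corresponding chords converge to points $x,y\in S_X$. Then $z\in[x,y]$. If $z\notin\{x,y\}$, then $[x,y]$ is a segment of $S_X$ parallel to $v$, which is excluded. If $z=x$, then (\ref{ratio}) and (\ref{F}) give $\|F_v(z_k)-f(x_k)\|\le\|z_k-x_k\|\to0$, so $F_v(z_k)\to f(z)$. The case $z=y$ is symmetric.
\end{proof}

Call a point $x\in S_X$ {\em regular} if both $\hat f$ and the norm of $X$ are differentiable at $x$. For such a point, let $\phi_x$ be the derivative of the norm and let $T_x=\ker\phi_x$. By Rademacher's theorem and homogeneity, almost every point of $S_X$ is regular. Central projection from a point of $U$ is a bi-Lipschitz bijection between $S_X$ and the sphere of directions. So for every $z\in U$ and almost every $v$, both ends $x,y$ are regular.

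Suppose that $x$ and $y$ are regular. Since $\phi_x(v)>0>\phi_y(v)$, we can define linear maps $L_x,L_y:X\to Y$ by
$$L_x{\restriction}_{T_x}=D\hat f(x){\restriction}_{T_x},\qquad L_y{\restriction}_{T_y}=D\hat f(y){\restriction}_{T_y},\qquad L_x(x-y)=L_y(x-y)=f(x)-f(y).$$
These maps depend on the chord $[x,y]$, but not on the position of $z$ on it.

\begin{lemma}\label{l:der}
If $x$ and $y$ are regular, then $W_z$ is differentiable at $v$, $F_v$ is differentiable at $z$, and
$$DW_z(v)=\frac{\alpha L_x+\beta L_y}{\alpha+\beta},\qquad DF_v(z)=\frac{\beta L_x+\alpha L_y}{\alpha+\beta}.$$
\end{lemma}

\begin{proof}
The function $\alpha$ is locally Lipschitz and solves the equation $\|z+\alpha v\|=1$. The norm is differentiable at $x$ and $\phi_x(v)\ne0$. Hence $\alpha$ is differentiable at $(z,v)$, and the differential $dx=dz+\alpha\,dv+v\,d\alpha$ takes values in $T_x$. The same applies to $\beta$ and $dy=dz-\beta\,dv-v\,d\beta$.

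Write $W=W_z(v)$. Since $L_xv=L_yv=W$, the chain rule gives
$$d(f(x))=L_x(dz+\alpha\,dv)+W\,d\alpha\quad\mbox{and}\quad d(f(y))=L_y(dz-\beta\,dv)-W\,d\beta .$$
Now differentiate the equality $(\alpha+\beta)W=f(x)-f(y)$. The terms containing $d\alpha$ and $d\beta$ cancel, and we get
$$(\alpha+\beta)\,dW=(L_x-L_y)\,dz+(\alpha L_x+\beta L_y)\,dv .$$
For $dz=0$ this is the first formula. For $dv=0$ it shows, together with (\ref{F}), that
$$dF_v=L_x\,dz-\alpha\,dW=\Big(L_x-\frac{\alpha}{\alpha+\beta}(L_x-L_y)\Big)dz,$$
which is the second formula.
\end{proof}

The two derivatives differ only by the exchange of $\alpha$ and $\beta$. This exchange is produced by reflecting $z$ in the midpoint of its chord. For a fixed $v$, the reflection $z\mapsto x+y-z$ preserves the Lebesgue measure on $U$ by Fubini's theorem. This proves the following lemma.

\begin{lemma}\label{l:swap}
For almost every $v\in X$, the functions $z\mapsto\det DW_z(v)$ and $z\mapsto\det DF_v(z)$ have the same distribution on $U$.
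\end{lemma}

\begin{lemma}\label{l:onto}
Assume that $f$ has non-zero degree, and that $n=2$ or $X$ is strictly convex. Assume also that for each $z\in U$, almost every point of $Y$ has at most one preimage under $W_z$. Then $W_z(B_X)=B_Y$ for every $z\in U$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:ext} applies to almost every $v$. For these $v$ the set $F_v(U)$ contains the interior of $B_Y$. By (\ref{area}) and Lemma~\ref{l:swap},
\begin{align*}
\int_U\vol(W_z(B_X))\,dz&=\int_U\int_{B_X}|\det DW_z(v)|\,dv\,dz\\
&=\int_{B_X}\int_U|\det DF_v(z)|\,dz\,dv\ge\vol(B_X)\vol(B_Y).
\end{align*}
Each $W_z(B_X)$ is a compact subset of $B_Y$. So for almost every $z$ it has full measure in $B_Y$ and hence equals $B_Y$. Continuity in $z$ and the compactness of $B_X$ extend this to all $z\in U$.
\end{proof}

\section{Proof of Theorem~\ref{t:plane}}\label{s:plane}

Let $f:S_X\to S_Y$ be a non-expansive surjection, where $X$ or $Y$ is $2$-dimensional. We first reduce the theorem to monotone maps between circles.

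\begin{lemma}\label{l:deg}
Both spaces are $2$-dimensional, and $f$ has degree $\pm1$.
\end{lemma}

\begin{proof}
If $\dim X=2$, then $S_Y$ is compact, connected and of Hausdorff dimension at most one, so $\dim Y=2$. Thus $\dim Y=2$ in any case, and clearly $\dim X\ge2$. Let $\br_Y:\IR\to S_Y$ be a parameterization by arc length. Its period $\Lambda_Y$ is at least $6$.

Suppose that $f=\br_Y\circ g$ for a continuous function $g:S_X\to\IR$. By Lemma~\ref{l:Golab}, any two points of $S_X$ are joined by a plane arc of length at most $4$. Hence $g(S_X)$ is an interval of length at most $4<\Lambda_Y$, which contradicts surjectivity. So $f$ has no such lift.

Spheres of Banach spaces of dimension at least three are simply connected and locally path-connected. It follows that $\dim X=2$ and $\deg f\ne0$. Comparing lengths, we get $6\,|\deg f|\le8$.
\end{proof}

Let $\br_X:\IR\to S_X$ be a parameterization by arc length, with period $\Lambda_X$. After choosing the orientation suitably, we have $f\circ\br_X=\br_Y\circ g$ for a continuous function $g:\IR\to\IR$ with $g(s+\Lambda_X)=g(s)+\Lambda_Y$. Call $f$ {\em monotone} if $g$ is non-decreasing. The fibers of a monotone map are points or closed arcs.

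\begin{lemma}\label{l:monot}
There is a monotone non-expansive surjection $\tilde f:S_X\to S_Y$ that agrees with $f$ at the ends of each fiber of $\tilde f$.
\end{lemma}

\begin{proof}
The function $\tilde g(s)=\max_{t\le s}g(t)$ is continuous and non-decreasing, and $\tilde g(s+\Lambda_X)=\tilde g(s)+\Lambda_Y$. So it is the lift of a monotone surjection $\tilde f$.

Let $[a,b]$ be a level set of $\tilde g$. Since $\tilde g(t)<\tilde g(a)$ for $t<a$, we have $g(a)=\tilde g(a)$. Since $\tilde g(t)>\tilde g(b)$ for $t>b$, the function $g$ exceeds $\tilde g(b)$ at points arbitrarily close to $b$, and so $g(b)=\tilde g(b)$. Thus $\tilde f=f$ at the ends of the fibers.

Let $x,y$ lie in different fibers of $\tilde f$. Applying Lemma~\ref{l:mon} twice, we find an end $x_1$ of the fiber of $x$, and then an end $y_1$ of the fiber of $y$, such that $\|x_1-y_1\|\le\|x_1-y\|\le\|x-y\|$. Hence $\|\tilde f(x)-\tilde f(y)\|=\|f(x_1)-f(y_1)\|\le\|x-y\|$.
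\end{proof}

If $\tilde f$ is an isometry, then its fibers are points, and so $f=\tilde f$. Therefore we can assume from now on that $f$ is monotone. We use the notation of Section~\ref{s:chords}.

\begin{lemma}\label{l:par}
Let $[x,y]$ and $[x',y']$ be chords through a point $z\in U$. Suppose that $f(x')-f(y')$ is a positive multiple of the non-zero vector $f(x)-f(y)$. Then either $f(x')=f(x)$ and $f(y')=f(y)$, or all four images lie in one segment of $S_Y$.
\end{lemma}

\begin{proof}
If the two chords lie on one line, then $x'=x$ and $y'=y$. Otherwise the points $x',y'$ separate $x,y$ on $S_X$. By monotonicity, $f(x')$ lies on one of the two closed arcs of $S_Y$ with ends $f(x),f(y)$, and $f(y')$ lies on the other. These arcs are contained in opposite closed half-planes bounded by the line $\ell$ through $f(x)$ and $f(y)$. So the segment $[f(x'),f(y')]$ meets $\ell$. Being parallel to $\ell$, it is contained in $\ell$. It remains to note that $\ell\cap S_Y$ is either a segment or the two-point set $\{f(x),f(y)\}$.
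\end{proof}

\begin{lemma}\label{l:W}
$W_z(B_X)=B_Y$ for every $z\in U$.
\end{lemma}

\begin{proof}
Suppose that $W_z(v)=W_z(v')\ne0$ for some $v\ne v'$. Since $W_z$ is linear on each line through the origin, $v$ and $v'$ determine different chords through $z$. By Lemma~\ref{l:par}, the vector $W_z(v)$ is parallel either to a segment of $S_Y$, or to the difference of two points of $S_Y$ whose fibers are non-degenerate arcs. There are only countably many such directions. So Lemma~\ref{l:onto} applies.
\end{proof}

Let $D$ be the set of those points $x\in S_X$ for which $f^{-1}(f(x))=\{x\}$. Only countably many fibers are non-degenerate. Hence $D$ meets every arc on which $f$ is not constant.

\begin{lemma}\label{l:tight}
If $x\in D$, $y\in S_X$ and $[x,y]\not\subseteq S_X$, then $\|f(x)-f(y)\|=\|x-y\|$.
\end{lemma}

\begin{proof}
Note that $f(x)\ne f(y)$. We first check that the segment $I=[f(x),f(y)]$ is not contained in $S_Y$. If it were, the uncountable set $f^{-1}(-I)$ would contain a point $p$ such that $-p$ has a unique supporting functional $\phi$. For $a\in\{x,y\}$ we would have $\|a-p\|\ge\|f(a)-f(p)\|=2$. A functional norming $a-p$ then equals $1$ at both $a$ and $-p$, and so it coincides with $\phi$. Hence $\phi(x)=\phi(y)=1$ and $[x,y]\subseteq S_X$, a contradiction.

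The midpoint $z$ of $[x,y]$ belongs to $U$. By Lemma~\ref{l:W}, there is $v\in B_X$ such that
$$W_z(v)=\frac{f(x)-f(y)}{\|f(x)-f(y)\|}.$$
By (\ref{ratio}), $r(z,v)=1$. So the chord $[x',y']$ determined by $z$ and $v$ satisfies $\|f(x')-f(y')\|=\|x'-y'\|$. Lemma~\ref{l:par} and the first paragraph give $f(x')=f(x)$. Since $x\in D$, we get $x'=x$. Both chords pass through $z$, so $y'=y$.
\end{proof}

It remains to deal with the flat parts of $S_X$.

\begin{claim}\label{cl:fiber}
Every non-degenerate fiber $A$ of $f$ lies in the relative interior of a segment of $S_X$.
\end{claim}

\begin{proof}
Let $p,q$ be the ends of $A$. Choose points $x_k\in D$ that tend to $q$ from outside $A$. Then $\|f(x_k)-f(p)\|\to0$, while $\|x_k-p\|\to\|q-p\|>0$. By Lemma~\ref{l:tight}, $[x_k,p]\subseteq S_X$ for large $k$.

This segment is one of the two arcs with ends $x_k$ and $p$. The image of the arc that does not contain $A$ has length tending to $\Lambda_Y\ge6$, whereas the segment has length at most $2$. So $[x_k,p]$ contains $A$ and continues beyond $q$. By symmetry, $A$ also continues along a straight line beyond $p$.
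\end{proof}

\begin{claim}\label{cl:segment}
The map $f$ is isometric on every maximal segment $[p,q]$ of $S_X$.
\end{claim}

\begin{proof}
The point $p$ is not in the relative interior of any segment of $S_X$, so $p\in D$ by Claim~\ref{cl:fiber}. Let $y\in S_X$ tend to $q$ from outside $[p,q]$. When $y$ is close to $q$, neither of the arcs with ends $p,y$ is a segment. Indeed, one of them properly contains $[p,q]$, and the other has length greater than $2$. Lemma~\ref{l:tight} gives $\|f(p)-f(y)\|=\|p-y\|$, and in the limit $\|f(p)-f(q)\|=\|p-q\|$.

If $p,a,b,q$ lie on the segment in this order, then
$$\|p-q\|\le\|f(p)-f(a)\|+\|f(a)-f(b)\|+\|f(b)-f(q)\|\le\|p-a\|+\|a-b\|+\|b-q\|=\|p-q\|.$$
Hence $\|f(a)-f(b)\|=\|a-b\|$.
\end{proof}

The two claims together show that $f$ has no non-degenerate fibers, that is, $D=S_X$. Now Lemma~\ref{l:tight} and Claim~\ref{cl:segment} cover all pairs of points of $S_X$, so $f$ is an isometry. By Theorem~\ref{t:Tingley} it extends to a linear isometry. This completes the proof of Theorem~\ref{t:plane}.

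\begin{proof}[Proof of Corollary~\ref{c:sections}]
By Theorem~\ref{t:plane}, the norm-preserving map $\hat f$ is linear on each $2$-dimensional subspace of $X$. Hence it is linear. If $f$ is a radial projection, then the linear map $\hat f$ sends every vector to a positive multiple of itself, so it is a multiple of the identity. (Completeness plays no role here, since only $2$-dimensional subspaces are used.)
\end{proof}

\section{Proof of Theorem~\ref{t:round}}\label{s:round}

Let both norms be $\e$-round, where $\e$ is small, and let $f:S_X\to S_Y$ be a non-expansive surjection. In this section the maps $W_z$ are allowed to fold. We shall show that their Jacobians become positive after averaging along each chord.

The constants in the symbol $O(\e)$ are absolute. A linear map $A$ between subspaces of $\IR^n$ is called {\em almost orthogonal} if $|Aa|=(1+O(\e))|a|$ for all $a$ in its domain.

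Let $\nu$ and $\nu'$ be the gradients of $\frac12\|\cdot\|^2$ for the norms of $X$ and $Y$. For $x\in S_X$ we have $\phi_x=\langle\nu(x),\cdot\rangle$. Taylor's formula gives $\|a\|=(1+O(\e))|a|$ for all $a$. For $x,y\in S_X$ it also gives
\begin{equation}\label{Taylor}
2\langle\nu(x),x-y\rangle=(1+O(\e))|x-y|^2\quad\mbox{and}\quad4-\|x+y\|^2=(1+O(\e))|x-y|^2 .
\end{equation}
The same estimates hold in $Y$. In particular, $X$ is strictly convex, and $f$ is an odd homeomorphism by Lemma~\ref{l:odd}. Composing with a Euclidean reflection if necessary, we assume that $\deg f=1$.

\begin{lemma}\label{l:bilip}
$|f(x)-f(y)|=(1+O(\e))|x-y|$ for all $x,y\in S_X$.
\end{lemma}

\begin{proof}
The upper estimate follows from non-expansiveness. Since $f$ is odd, $\|f(x)+f(y)\|\le\|x+y\|$. The lower estimate now follows from the second equality of (\ref{Taylor}), applied in $X$ and in $Y$.
\end{proof}

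So $\hat f$ is a bi-Lipschitz homeomorphism of degree one, and $\det D\hat f>0$ at every point of differentiability. For $w\in S_Y$ let $T'_w=\nu'(w)^\perp$. At a regular point $x$, the derivative $D\hat f(x)$ sends $x$ to $f(x)$. By Lemma~\ref{l:bilip} it restricts to an almost orthogonal map of $T_x$ onto $T'_{f(x)}$.

\begin{lemma}\label{l:proj}
For distinct $x,y\in S_X$, the projection $\Pi:T_x\to T_y$ along $x-y$ is almost orthogonal. The same holds for the projection $\Pi':T'_{f(x)}\to T'_{f(y)}$ along $f(x)-f(y)$.
\end{lemma}

\begin{proof}
For $a\in T_x$ we have
$$\Pi a=a-\frac{\langle\nu(y),a\rangle}{\langle\nu(y),x-y\rangle}\,(x-y).$$
By the definition of an $\e$-round norm,
$$\langle\nu(y),a\rangle=\langle\nu(y)-\nu(x),a\rangle=-\langle x-y,a\rangle+O(\e)|x-y||a|.$$
By (\ref{Taylor}), $\langle\nu(y),x-y\rangle=-\frac12(1+O(\e))|x-y|^2$. So $\Pi a$ differs by $O(\e)|a|$ from the Euclidean reflection of $a$ in the hyperplane $(x-y)^\perp$. The proof for $\Pi'$ is the same.
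\end{proof}

\begin{lemma}\label{l:pos}
There is $\e_n>0$ such that for $\e\le\e_n$ and every chord $[x,y]$ with regular ends,
$$\int_0^1\det\big(\lambda L_x+(1-\lambda)L_y\big)\,d\lambda>0 .$$
The integrand is bounded uniformly in $x$, $y$ and $\lambda$.
\end{lemma}

\begin{proof}
The maps $L_x$ and $D\hat f(x)$ agree on $T_x$ and send it onto $T'_{f(x)}$. Comparing the maps that they induce on the one-dimensional quotients, we get
$$\det L_x=\det D\hat f(x)\cdot\frac{\langle\nu'(f(x)),f(x)-f(y)\rangle}{\langle\nu(x),x-y\rangle}=(1+O(\e))\det D\hat f(x).$$
Here we used (\ref{Taylor}) and Lemma~\ref{l:bilip}. So $\det L_x$ is positive and uniformly bounded. The same is true of $\det L_y$.

The operator $L_x^{-1}L_y$ fixes the vector $x-y$. Identify the quotient $X/\IR(x-y)$ with $T_x$. The operator induced on this quotient is
$$M=\big(D\hat f(x){\restriction}_{T_x}\big)^{-1}\circ(\Pi')^{-1}\circ D\hat f(y)\circ\Pi .$$
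It is almost orthogonal by Lemma~\ref{l:proj}, and $\det M=\det L_y/\det L_x>0$. By the polar decomposition, $M$ lies within $O(\e)$ of a rotation of $T_x$. Moreover,
$$\det\big(\lambda L_x+(1-\lambda)L_y\big)=\det L_x\cdot\det\big(\lambda I+(1-\lambda)M\big),$$
which proves the uniform bound.

For a rotation $R\in SO(n-1)$, the non-real eigenvalues come in conjugate pairs and the eigenvalue $-1$ has even multiplicity. So the polynomial $\lambda\mapsto\det(\lambda I+(1-\lambda)R)$ is non-negative on $\IR$, and it equals $1$ at $\lambda=1$. Thus the continuous function $R\mapsto\int_0^1\det(\lambda I+(1-\lambda)R)\,d\lambda$ is positive on the compact group $SO(n-1)$. Hence it is positive on a neighborhood of this group in the space of matrices. It remains to choose $\e_n$ so small that $M$ belongs to this neighborhood.
\end{proof}

Now let $\e\le\e_n$. By Lemmas~\ref{l:der} and \ref{l:pos}, the Jacobians of the maps $F_v$ and $W_z$ are uniformly bounded. Lemmas~\ref{l:ext}, \ref{l:swap} and formula (\ref{degree}) give
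\begin{equation}\label{first}
\int_U\det DW_z(v)\,dz=\int_U\det DF_v(z)\,dz=\vol(B_Y)\quad\mbox{for almost every }v.
\end{equation}

Next, $r$ is bounded away from zero by Lemma~\ref{l:bilip}. So $\widetilde W_z(v)=W_z(v)/r(z,v)$, with $\widetilde W_z(0)=0$, is a norm-preserving Lipschitz map. It depends continuously on $z\in U$, and $\widetilde W_0=\hat f$ because $f$ is odd. Hence $\widetilde W_z$ maps $S_X$ to $S_Y$ with degree one.

Let $\nabla r$ be the gradient of $r$ in $v$. Homogeneity gives $DW_z(v)v=W_z(v)$ and $\langle\nabla r,v\rangle=0$. Therefore
$$D\widetilde W_z(v)=r^{-1}DW_z(v)\big(I-r^{-1}v\otimes\nabla r\big)\quad\mbox{and}\quad\det D\widetilde W_z(v)=r^{-n}\det DW_z(v).$$
Applying (\ref{degree}) to $\widetilde W_z$, we obtain
\begin{equation}\label{second}
\int_{B_X}r(z,v)^{-n}\det DW_z(v)\,dv=\vol(B_Y)\quad\mbox{for every }z\in U.
\end{equation}

Integrate (\ref{second}) over $z\in U$, integrate (\ref{first}) over $v\in B_X$, and subtract:
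$$\int_{B_X}\int_U\big(r(z,v)^{-n}-1\big)\det DW_z(v)\,dz\,dv=0 .$$
For a fixed $v$, compute the inner integral along the chords parallel to $v$. The factor $r^{-n}-1$ is non-negative and constant on each chord. By Lemmas~\ref{l:der} and \ref{l:pos}, the integral of $\det DW_z(v)$ over a chord with regular ends is positive. It follows that $r=1$ almost everywhere, and by continuity everywhere. Thus $f$ is an isometry, and Theorem~\ref{t:Tingley} completes the proof of Theorem~\ref{t:round}.

\section{Proof of Theorem~\ref{t:cross}}\label{s:cross}

A linear isomorphism sends non-parallel chords to non-parallel chords, so the condition is necessary.

For sufficiency, Lemma~\ref{l:odd} allows us to use the notation of Section~\ref{s:chords}. It also shows that $\deg f=\pm1$ and that $W_z(v)\ne0$ for $v\ne0$. If $W_z(v)=W_z(v')\ne0$, then the chords through $z$ in the directions $v$ and $v'$ have parallel images. By hypothesis these chords coincide. Since $W_z$ is linear on lines through the origin, $v=v'$. So all the maps $W_z$ are injective, and Theorem~\ref{t:cross} follows from the next lemma.

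\begin{lemma}\label{l:inj}
Let $X$ be strictly convex with $2\le\dim X<\infty$, and let $f:S_X\to S_Y$ be a non-expansive surjection. If $W_z$ is injective for every $z\in U$, then $f$ extends to a linear isometry.
\end{lemma}

\begin{proof}
Let $z\in U$ and $v\in S_X$. By Lemma~\ref{l:onto}, the unit vector $W_z(v)/r(z,v)$ has a preimage in $B_X$. By injectivity, this preimage is $v/r(z,v)$. Hence $r(z,v)=1$. Every chord of the strictly convex sphere $S_X$ meets $U$, so $f$ is an isometry, and Theorem~\ref{t:Tingley} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gap}]
We may assume that $\dim X\ge2$. The hypothesis on $c$ implies that $X$ is strictly convex. Identify $Y$ with $X$ by means of $T$, and compute all norms below in $X$.

Let $[x,y]$ be a chord with regular ends, and let $h\in X$. Put $t=\phi_x(h)/\phi_x(x-y)$, so that $h-t(x-y)\in T_x$. By the definition of $L_x$,
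$$L_xh-h=DG(x)h+t\big(G(x)-G(y)-DG(x)(x-y)\big).$$
The vector in parentheses has norm at most $\frac\delta2\|x-y\|^2$, and $|t|\le\|h\|/(c\|x-y\|^2)$. Hence
$$\|L_x-I\|\le\theta:=\delta\Big(1+\frac1{2c}\Big)<1,$$
and the same bound holds for $L_y$. By Lemma~\ref{l:der}, $\|DW_z-I\|\le\theta$ almost everywhere. So the Lipschitz map $W_z-\id$ has Lipschitz constant at most $\theta$, and $W_z$ is injective. It remains to apply Lemma~\ref{l:inj}.
\end{proof}

\section{Acknowledgements}

The idea of looking for a volume identity behind Problem~\ref{prob} was suggested by the papers of Burago and Ivanov \cite{BI} and of Nakamura and Tanaka \cite{NT}.

\end{document}
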